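\documentclass[10pt]{article}
\usepackage[a4paper,scale=.78,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{definition}{Definition}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\cadlag}{c\`adl\`ag}
\DeclareMathOperator{\id}{Id}

\title{On the profile of trees with prescribed degrees: a counting proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{profile} of a rooted tree lists the sizes of its generations.
Angtuncio and Uribe Bravo proved that, for uniform plane trees with a given degree sequence, the rescaled profile converges to the Lamperti transform of the limit $X$ of the breadth-first walks.
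We give a short proof of their theorem.
The main difficulty is to exclude a long and thin stalk at the root.
We do this with one inequality, valid for every degree sequence, which follows from rearranging four blocks of a word and applying the cycle lemma.
The proof uses only that $X$ is an excursion of unbounded variation.
In particular, the original hypothesis $\int^{1-}du/X(u)<\infty$ is not needed, and the degree sequences may be random.
\end{abstract}

\medskip
\noindent\emph{Keywords:} Random trees; breadth-first walk; cycle lemma; Lamperti transform.

\medskip
\noindent\emph{AMS subject classifications:} 05C05; 60C05; 60F17; 60G09; 60J80

\section{Introduction and statement of results}

The sizes of the successive generations give a first description of the shape of a large random tree.
For critical Galton--Watson trees with finite variance, conditioned on their size, Aldous \cite{Aldous} conjectured that this sequence has a scaling limit given by the local time of a Brownian excursion.
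Drmota and Gittenberger \cite{DG} proved the conjecture with generating functions.
Kersting \cite{Kersting} viewed the profile as a time change of the breadth-first walk, which allowed him to treat offspring laws attracted to a stable law.
Aldous, Miermont and Pitman \cite{AMP} found the same time change in the inhomogeneous continuum random tree (ICRT).
Angtuncio and Uribe Bravo \cite[Theorem 1]{AU} then obtained a limit theorem for uniform trees with a given degree sequence.
The purpose of this paper is to give a simpler proof of that theorem.

We begin with the discrete objects. All trees are finite, rooted and plane.

\begin{definition}
The \emph{degree sequence} of a tree is $\mathbf s=(N_i,i\geq0)$, where $N_i$ counts the vertices with $i$ children.
Its \emph{size} is $s=\sum_iN_i$.
We write $\p_{\mathbf s}$ for the uniform law on the trees with degree sequence $\mathbf s$, and $\E_{\mathbf s}$ for the corresponding expectation.
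\end{definition}

Number the vertices of a tree from $1$ to $s$ in breadth-first order, that is, generation by generation and from left to right.
Let $\chi_i$ be the number of children of vertex $i$.
The \emph{word} of the tree is $(\chi_1-1,\ldots,\chi_s-1)$, and its \emph{breadth-first walk} is
\[
x(k)=1+\sum_{i\leq k}(\chi_i-1),\qquad 0\leq k\leq s.
\]
Let $z_h$ be the size of generation $h$, and put $c_h=z_0+\cdots+z_h$ and $c_{-1}=0$.
The sequences $z$ and $c$ are the \emph{profile} and the \emph{cumulative profile}.
The first $c_{h-1}$ vertices have $c_h-1$ children in total, so
\begin{equation}\label{recursion}
z_h=x(c_{h-1})\quad\text{and}\quad c_h=c_{h-1}+z_h\qquad\text{for all }h\geq0.
\end{equation}
We also need the inverse of the cumulative profile,
\[
H(y)=\#\{h\geq0:c_h\leq y\},\qquad 0\leq y<s.
\]
Thus $H(y)=h$ exactly when $c_{h-1}\leq y<c_h$, and $H(y)$ is the height of vertex $\floor y+1$.

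The continuous counterpart of \eqref{recursion} is as follows.

\begin{definition}[Lamperti pair]
An \emph{excursion} is a \cadlag\ function $X:[0,1]\to[0,\infty)$ that satisfies $X(0)=X(1-)=X(1)=0$ and is bounded away from zero on each compact subset of $(0,1)$.
Its \emph{Lamperti pair} $(Z,C)$ is defined on $[0,\infty)$ by
\[
I(u)=\int_0^u\frac{dy}{X(y)},\qquad C(t)=\inf\{u\in[0,1]:I(u)>t\},\qquad Z=X\circ C,
\]
where $\inf\emptyset=1$.
\end{definition}

\begin{example}[Vervaat transforms]\label{exVervaat}
The limits considered in \cite{AU} come from the exchangeable increment processes
\[
Y(u)=\sigma b(u)+\sum_{j\geq1}\beta_j(\mathbf 1_{U_j\leq u}-u),\qquad 0\leq u\leq1.
\]
Here $b$ is a Brownian bridge, the $U_j$ are uniform on $[0,1]$, all of these are independent, and $\sigma,\beta_j\geq0$ with $\sum_j\beta_j^2<\infty$.
The paths have unbounded variation when $\sigma>0$ or $\sum_j\beta_j=\infty$.
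In that case there is almost surely a unique $\rho$ with $Y(\rho)\wedge Y(\rho-)=\inf Y$, and $Y$ is continuous at $\rho$ (see \cite{Knight,Bertoin} or \cite[Theorem 2]{Dini}).
This is the property used to define the \emph{Vervaat transform}
\[
X(u)=Y(\rho+u\bmod 1)-Y(\rho).
\]
It says that $X(u)\wedge X(u-)>0$ on $(0,1)$ and that $X(1-)=0$.
Hence $X$ is almost surely an excursion of unbounded variation.
By conditioning, the same holds when the parameters $\sigma$ and $\beta$ are random.
\end{example}

Consider now trees $\Theta_n$ with $s_n$ vertices, whose associated quantities are denoted by $x^n,z^n,c^n,H^n$.
Given constants $b_n>0$, set $a_n=s_n/b_n$ and
\[
X^n(u)=\frac{x^n(\floor{s_nu})}{b_n},\qquad
Z^n(t)=\frac{z^n_{\floor{a_nt}}}{b_n},\qquad
C^n(t)=\frac{c^n_{\floor{a_nt}}}{s_n},\qquad
I^n(u)=\frac{H^n(s_nu)}{a_n}.
\]
Here $t\geq0$ and $u\in[0,1]$, with $u<1$ in the last formula.
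Spaces of \cadlag\ functions carry the Skorohod $J_1$ topology.

\begin{theorem}\label{main}
Let $\Theta_n$ be a random tree with $s_n$ vertices whose law is $\p_{\mathbf s_n}$ for some degree sequence $\mathbf s_n$, or is a mixture of such laws.
Assume that $b_n\to\infty$, that $s_n/b_n\to\infty$, and that $X^n\stackrel{d}{\to}X$, where $X$ is almost surely an excursion of unbounded variation.
Then $I$ is almost surely finite on $[0,1)$, and
\[
(X^n,Z^n,C^n)\stackrel{d}{\to}(X,Z,C)
\]
in the product Skorohod topology, where $(Z,C)$ is the Lamperti pair of $X$.
\end{theorem}

By Example \ref{exVervaat}, this contains \cite[Theorem 1]{AU}.
That theorem also assumes that $\int^{1-}du/X(u)<\infty$ almost surely.
By \cite[Corollary 2]{AMP}, this extra assumption amounts to the boundedness of the corresponding ICRT.
Since mixtures are allowed, the convergence theorems of \cite{DG,Kersting} are direct applications.

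\begin{corollary}\label{corGW}
Let $\xi_1,\xi_2,\ldots$ be independent with a common offspring law $\mu$ that has mean one and is aperiodic.
Suppose that $(\xi_1+\cdots+\xi_n-n)/b_n$ converges in law to a non-degenerate stable law of index $\alpha\in(1,2]$.
Let $\Theta_n$ be a $\mu$-Galton--Watson tree conditioned to have $n$ vertices.
Then the conclusion of Theorem \ref{main} holds, with $X$ the normalized excursion of the associated stable process.
\end{corollary}

We now outline the proof of Theorem \ref{main}.
Away from the root, \eqref{recursion} shows that the increments of $I^n$ are Riemann sums for those of $I$.
What has to be proved is that $I^n(\eps)$ is small when $\eps$ is small.
In other words, the tree must not spend a macroscopic number of generations on its first $\eps s_n$ vertices.
This reduction is due to Kersting \cite[Theorem 4]{Kersting}, and the property is called \emph{asymptotic thickness} in \cite{AU}.
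We deduce it from the following inequality, which is the new ingredient of this paper.

\begin{proposition}\label{key}
For every degree sequence $\mathbf s$ of size $s$ and every integer $1\leq m\leq s/2$,
\[
\E_{\mathbf s}\left[H(m)\sum_{k=m}^{s-m}\bigl(x(k)-x(k+m)\bigr)^+\right]\leq 2ms.
\]
\end{proposition}

When $m=\eps s_n$, the inequality gives
\[
\E\left[I^n(\eps)\cdot\frac1\eps\int_\eps^{1-\eps}\bigl(X^n(u)-X^n(u+\eps)\bigr)^+\,du\right]\leq2.
\]
The second factor measures the downward variation of $X^n$ at scale $\eps$.
It tends to infinity as $n\to\infty$ and then $\eps\to0$, so the first factor must tend to zero.

Earlier arguments for thickness are more involved.
Kersting compares the base of a conditioned Galton--Watson tree with a size-biased tree, by means of a local limit theorem.
Angtuncio and Uribe Bravo classify the solutions of $C'=X\circ C$ and take subsequential limits.
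They then find a giant subtree near the top of the tree and move it to the root with their 213 transformation.
Their integrability hypothesis enters when they locate this subtree.
Convergence to the ICRT has since been established in \cite{BR,BHT}.
Together with \cite[Theorem 2]{AMP}, this suggests another route, through the theory of the continuum tree.
Our proof needs none of these tools.

Two known ideas lie behind Proposition \ref{key}.
One is the renewal inequality $U(m)\,\E(T\wedge m)\leq2m$, where $U$ is the renewal function of a positive variable $T$ (see Erickson \cite{Erickson}).
The other is that size-biasing a critical Galton--Watson tree weights its first $h$ generations by $z_h$ (see \cite{LPP} and \cite[Section 4]{Kersting}).
Our count combines analogues of these two facts in a setting without independence.
A related bound was proved by Donderwinkel and Khanfir \cite{DK}, also with the help of rearrangements: height times width is $O(s\log s)$ in probability.

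The paper is organized as follows.
Section \ref{secDet} contains the deterministic reduction.
Section \ref{secCount}, which is independent of it, proves Proposition \ref{key}.
Section \ref{secThick} combines the two to prove Theorem \ref{main}.
Section \ref{secEx} proves Corollary \ref{corGW} and gives an example in which thickness fails.

\section{Deterministic results on heights and profiles}\label{secDet}

This section is a version of the continuity argument of \cite[Sections 2 and 3]{Kersting}, with full proofs.
The trees $\Theta_n$ are deterministic, $a_n\to\infty$, and $X^n$ converges to an excursion $X$.
We write $\|\cdot\|$ for the supremum norm, and we omit the superscript $n$ from $z$ and $c$.

Choose increasing homeomorphisms $\lambda_n$ of $[0,1]$ such that
\[
\|\lambda_n-\id\|\to0\quad\text{and}\quad\|X^n-X\circ\lambda_n\|\to0.
\]
It follows that $\sup_n\|X^n\|<\infty$, and that $X^n(u_n)\to X(u)$ whenever $u_n\to u$ and $X$ is continuous at $u$.
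It also follows that $\liminf_n\inf_KX^n>0$ for every compact $K\subset(0,1)$.
Finally, \eqref{recursion} shows that each generation holds a vanishing fraction of the vertices:
\begin{equation}\label{mesh}
\max_h\frac{z_h}{s_n}\leq\frac{\|X^n\|}{a_n}\to0.
\end{equation}

\subsection{Heights away from the root}

\begin{lemma}\label{bulk}
If $0<u<v<1$, then $I^n(v)-I^n(u)\to\int_u^v dy/X(y)$.
\end{lemma}

\begin{proof}
The non-empty intervals $[c_{h-1}/s_n,c_h/s_n)$ partition $[0,1)$.
Let $g_n(y)$ be the left endpoint of the one that contains $y$.
The $h$th interval has length $z_h/s_n$, and $X^n\circ g_n=z_h/b_n$ on it by \eqref{recursion}.
So $1/(X^n\circ g_n)$ has integral $1/a_n$ over each of these intervals, and therefore
\[
0\leq\int_0^u\frac{dy}{X^n(g_n(y))}-I^n(u)\leq\frac1{a_n}\qquad\text{for all }u\in[0,1).
\]
By \eqref{mesh}, $g_n\to\id$ uniformly.
Hence the integrands are uniformly bounded on $[u,v]$ for large $n$, and they converge to $1/X$ at the continuity points of $X$.
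Bounded convergence gives the result.
\end{proof}

\subsection{From heights to profiles}

\begin{lemma}\label{invert}
Suppose that $I^n(1/2)\to I(1/2)<\infty$.
Then $C^n\to C$ uniformly, and $Z^n\to Z$ in the Skorohod topology.
\end{lemma}

\begin{proof}
By Lemma \ref{bulk}, $I^n(u)\to I(u)$ for all $u\in(0,1)$.
The function $I$ is finite, continuous and strictly increasing on $[0,1)$.
So $C$ is the inverse of $I$ on $[0,I(1))$ and equals $1$ afterwards.
In particular, $C$ is a continuous distribution function, whether or not $I(1)$ is finite.
The definition of $H$ gives
\[
C^n(t)\leq u\iff t<I^n(u).
\]
If $C(t)<u<1$, then $t<I(u)$, so $C^n(t)\leq u$ for large $n$.
If $0<u<C(t)$, then $t>I(u)$, so $C^n(t)>u$ for large $n$.
Thus the distribution functions $C^n$ converge pointwise to $C$.
Since $C$ is continuous, they converge uniformly.

Next, put $\gamma_n(t)=\lambda_n(c_{\floor{a_nt}-1}/s_n)$.
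These functions are non-decreasing and right-continuous.
By \eqref{mesh} and \eqref{recursion},
\[
\|\gamma_n-C\|\to0\quad\text{and}\quad\|Z^n-X\circ\gamma_n\|\to0.
\]
Fix $\eta>0$.
Since $X$ is \cadlag\ and continuous at $1$, there are $0<u_1<\cdots<u_p<1$ and a function $f$, constant on each of $[0,u_1),[u_1,u_2),\ldots,[u_p,1]$, with $\|X-f\|\leq\eta$.
The function $C$ is strictly increasing near $t_i=I(u_i)$, so $t_i^n=\min\{t:\gamma_n(t)\geq u_i\}$ converges to $t_i$.
For large $n$, let $\theta_n$ be the homeomorphism of $[0,\infty)$ that interpolates linearly between the values $\theta_n(0)=0$ and $\theta_n(t_i)=t_i^n$, and has slope one after $t_p$.
Then $\|\theta_n-\id\|\to0$ and $f\circ\gamma_n\circ\theta_n=f\circ C$.
It follows that $\limsup_n\|Z^n\circ\theta_n-Z\|\leq2\eta$.
As $\eta$ is arbitrary, $Z^n\to Z$.
\end{proof}

\section{A transformation of breadth-first words}\label{secCount}

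In this section we prove Proposition \ref{key}, after recalling two classical facts.

\subsection{Descents and the cycle lemma}

A \emph{word} is a finite sequence of integers, all at least $-1$.
Its length is denoted by $|\cdot|$.
For $r\geq1$, a word is an \emph{$r$-descent} if its partial sums reach $-r$ for the first time at its last letter.
Partial sums cannot skip a level downwards, so an $r$-descent is a concatenation of $r$ words that are $1$-descents.
The \emph{$j$th shift} of a word moves its first $j$ letters to the end.
We use the following facts (see \cite{DM}, \cite[Chapter 6]{Pitman} and \cite[Section 2]{Kersting}).

\begin{description}
\item[Coding] Sending a tree to its word is a bijection between trees and $1$-descents.
\item[Cycle lemma] If a word has length $\ell$ and sum $-r<0$, then its $j$th shift is an $r$-descent for exactly $r$ values of $j\in\{1,\ldots,\ell\}$.
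\end{description}

Fix $\mathbf s=(N_i)$ of size $s$.
Let $\mathscr T$ be the set of trees with degree sequence $\mathbf s$.
Let $\mathscr W$ be the set of all words in which the letter $i-1$ occurs $N_i$ times for each $i$.
Count the pairs $(w,j)\in\mathscr W\times\{1,\ldots,s\}$ for which the $j$th shift of $w$ is a $1$-descent.
There is one such pair for each $w$, and there are $\#\mathscr T$ for each $j$.
Hence
\begin{equation}\label{count}
\#\mathscr W=s\,\#\mathscr T.
\end{equation}

\subsection{The rearrangement}

\begin{proof}[Proof of Proposition \ref{key}]
Let $\mathscr M$ be the set of quadruples $(\tau,h,k,r)$, where $\tau\in\mathscr T$ and the integers $h\geq0$, $k$ and $r$ satisfy
\[
c_h\leq m\leq k\leq s-m\quad\text{and}\quad1\leq r\leq x(k)-x(k+m).
\]
Throughout the proof, $x$, $z$ and $c$ refer to $\tau$.
The expectation in the proposition equals $\#\mathscr M/\#\mathscr T$.
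By \eqref{count}, it suffices to find a map $\Phi:\mathscr M\to\mathscr W$ under which each word has at most $2m$ preimages.

\smallskip
\emph{The map.}
Given $(\tau,h,k,r)\in\mathscr M$, cut the word of $\tau$ into four blocks,
\[
A\,B\,D\,B',\qquad\text{where }|A|=c_{h-1},\quad|AB|=k,\quad D\text{ is an $r$-descent}.
\]
The blocks other than $D$ may be empty.
The walk drops by at least $r$ between times $k$ and $k+m$, so $D$ exists and $1\leq|D|\leq m$.
The walk is positive before time $s$, and $x(|A|)=z_h$.
Hence the partial sums of $A$ are non-negative, and $BDB'$ is a $z_h$-descent.
Define
\[
\Phi(\tau,h,k,r)=D\,A\,B'\,B.
\]

\smallskip
\emph{Reading the image as a forest.}
Fix $w\in\mathscr W$.
Append infinitely many letters $-1$ to $w$, and cut the result when its partial sums first reach $-1,-2,\ldots$.
The pieces are the words of a sequence of trees $\tau_0,\tau_1,\ldots$.
Number the vertices of this forest by $1,2,\ldots$, taking the trees one after another and each in breadth-first order.
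Let $G(r,h)$ be the set of numbers given to generation $h$ of $\tau_r$.
These sets depend only on $w$, and they are pairwise disjoint.

Suppose that $\Phi(\tau,h,k,r)=w$.
Then $D$ is the concatenation of the words of $\tau_0,\ldots,\tau_{r-1}$.
Since $A$ has non-negative partial sums, it is a prefix of the word of $\tau_r$.
So the walks of $\tau$ and $\tau_r$ agree up to time $c_{h-1}$.
By \eqref{recursion} and induction, these two trees have the same generation sizes $z_0,\ldots,z_h$.
Therefore
\begin{equation}\label{generation}
G(r,h)=\bigl\{|D|+c_{h-1}+1,\ldots,|D|+c_h\bigr\}\subset\{1,\ldots,2m\}
\quad\text{and}\quad\#G(r,h)=z_h.
\end{equation}

\smallskip
\emph{Counting preimages.}
Consider the preimages of $w$ with given values of $r$ and $h$.
They all have the same $D$, namely the prefix of $w$ that is an $r$-descent.
They all have the same $A$, because $|DA|=\min G(r,h)-1$.
Deleting $A$ from $w$, we see that they all have the same word $DB'B$.
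Such a preimage is therefore determined by the number $j=|DB'|$, which gives $B'$ and $B$, and hence $\tau$ and $k$.

Now $1\leq j\leq|DB'B|$, and the $j$th shift of $DB'B$ is the $z_h$-descent $BDB'$.
By the cycle lemma, at most $z_h=\#G(r,h)$ values of $j$ are possible.
Thus $w$ has at most $\sum\#G(r,h)$ preimages, where the sum runs over the pairs $(r,h)$ that occur in some preimage.
By \eqref{generation}, the sets in this sum are disjoint subsets of $\{1,\ldots,2m\}$.
So the sum is at most $2m$.
\end{proof}

\section{Asymptotic thickness and convergence of the profile}\label{secThick}

We now prove Theorem \ref{main}, whose hypotheses are in force throughout this section.
By Skorohod's representation theorem, we may assume that $X^n\to X$ almost surely.
The path $X^n$ determines $\Theta_n$, so the results of Section \ref{secDet} apply almost surely.

\begin{proposition}\label{thick}
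For every $\delta>0$, we have $\displaystyle\lim_{\eps\downarrow0}\limsup_{n\to\infty}\p\bigl(I^n(\eps)>\delta\bigr)=0$.
\end{proposition}

\begin{proof}
For $0<\eps<1/2$ and a \cadlag\ function $f$ on $[0,1]$, define
\[
V_\eps(f)=\frac1\eps\int_\eps^{1-\eps}\bigl(f(u)-f(u+\eps)\bigr)^+\,du.
\]
We first check that
\begin{equation}\label{variation}
V_\eps(X)\to\infty\quad\text{almost surely as }\eps\downarrow0.
\end{equation}
Put $X_\eps(u)=\eps^{-1}\int_u^{u+\eps}X(y)\,dy$, which tends to $X(u)$ by right-continuity.
Let $0<u_0<\cdots<u_p<1$.
For small $\eps$,
\[
V_\eps(X)\geq\sum_{i=1}^p\left(\frac1\eps\int_{u_{i-1}}^{u_i}\bigl(X(u)-X(u+\eps)\bigr)\,du\right)^+
=\sum_{i=1}^p\bigl(X_\eps(u_{i-1})-X_\eps(u_i)\bigr)^+.
\]
Using $2y^+=|y|+y$, we obtain
\[
\liminf_{\eps\downarrow0}2V_\eps(X)\geq\sum_{i=1}^p|X(u_i)-X(u_{i-1})|-\|X\|.
\]
Since $X$ is bounded and has unbounded variation, the right-hand side can be made arbitrarily large.
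This proves \eqref{variation}.

Now fix $\eps$, and put $m_n=\floor{\eps s_n}$ and $\eps_n=m_n/s_n$.
Since $s_n\to\infty$, we have $\eps_n\to\eps$, and $m_n\geq1$ for large $n$.
For such $n$,
\[
I^n(\eps)=\frac{b_n}{s_n}H^n(m_n)\quad\text{and}\quad
V_{\eps_n}(X^n)=\frac1{m_nb_n}\sum_{k=m_n}^{s_n-m_n-1}\bigl(x^n(k)-x^n(k+m_n)\bigr)^+.
\]
Proposition \ref{key}, applied conditionally on the degree sequence, gives $\E[I^n(\eps)V_{\eps_n}(X^n)]\leq2$.
By Markov's inequality, for every $K>0$,
\[
\p\bigl(I^n(\eps)>\delta\bigr)\leq\frac2{\delta K}+\p\bigl(V_{\eps_n}(X^n)\leq K\bigr).
\]
The differences $X^n(u)-X^n(u+\eps_n)$ are uniformly bounded, and they converge to $X(u)-X(u+\eps)$ for all but countably many $u$.
So $V_{\eps_n}(X^n)\to V_\eps(X)$ almost surely, and
\[
\limsup_{n\to\infty}\p\bigl(I^n(\eps)>\delta\bigr)\leq\frac2{\delta K}+\p\bigl(V_\eps(X)\leq K\bigr).
\]
To conclude, let $\eps\downarrow0$, using \eqref{variation}, and then let $K\to\infty$.
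\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $0<\eps<1/2$.
For $0<\eta<\eps$, Lemma \ref{bulk} gives $\int_\eta^\eps dy/X(y)\leq\liminf_nI^n(\eps)$.
Letting $\eta\downarrow0$ yields $I(\eps)\leq\liminf_nI^n(\eps)$.
By Fatou's lemma,
\[
\p\bigl(I(\eps)>\delta\bigr)\leq\liminf_{n\to\infty}\p\bigl(I^n(\eps)>\delta\bigr).
\]
Hence $I(\eps)\to0$ in probability as $\eps\downarrow0$, by Proposition \ref{thick}.
Since $1/X$ is bounded on compact subsets of $(0,1)$, it follows that $I$ is almost surely finite on $[0,1)$.

We can therefore write
\[
|I^n(1/2)-I(1/2)|\leq I^n(\eps)+I(\eps)+\left|I^n(1/2)-I^n(\eps)-\int_\eps^{1/2}\frac{dy}{X(y)}\right|.
\]
By Lemma \ref{bulk}, the last term tends to zero almost surely as $n\to\infty$.
Letting $\eps\downarrow0$ afterwards and using Proposition \ref{thick} again, we get $I^n(1/2)\to I(1/2)$ in probability.

Every subsequence thus has a further subsequence along which this convergence is almost sure.
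Along it, $(X^n,Z^n,C^n)\to(X,Z,C)$ almost surely, by Lemma \ref{invert}.
So the whole sequence converges in probability, and hence in law.
\end{proof}

\section{Remarks on two examples}\label{secEx}

\subsection{Conditioned Galton--Watson trees}

\begin{proof}[Proof of Corollary \ref{corGW}]
The Galton--Watson law gives mass $\prod_i\mu_i^{N_i}$ to each tree with degree sequence $(N_i)$.
So the law of $\Theta_n$ is a mixture of laws $\p_{\mathbf s}$ of size $n$.
We have $b_n\to\infty$, and $n/b_n\to\infty$ by the law of large numbers.
The walk $x^n$ is a random walk with steps $\xi_i-1$, started at $1$ and conditioned to hit $0$ for the first time at time $n$.
It is known that $X^n$ then converges in law to the normalized stable excursion $X$ (see \cite[Section 5]{Kersting} or \cite[Section 4]{Duquesne}).
This process is the Vervaat transform of the stable bridge \cite{Vervaat,Chaumont}.
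The bridge has exchangeable increments, and it has unbounded variation because $\alpha>1$.
By Example \ref{exVervaat}, Theorem \ref{main} applies.
\end{proof}

\subsection{A tree with a stalk}

The last example shows that thickness can fail when the variation of the walks stays bounded.

\begin{example}
Take integers $b_n\to\infty$ with $a_n=s_n/b_n\to\infty$.
Let $\Theta_n$ be uniform among the trees with one vertex having $b_n$ children, $b_n$ leaves, and $s_n-b_n-1$ vertices having one child.
The total variation of $X^n$ is less than $2$.
The vertices with one child are split between a stalk at the root and $b_n$ branches, and all splittings are equally likely.
If $L_n$ of them lie on the stalk, then for $t>0$ and $\ell=\floor{ta_n}$,
\[
\p(L_n\geq\ell)=\binom{s_n-1-\ell}{b_n}\Big/\binom{s_n-1}{b_n}
=\prod_{i=1}^{b_n}\left(1-\frac{\ell}{s_n-i}\right)\to e^{-t}.
\]
On this event $c^n_\ell=\ell+1=o(s_n)$.
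Hence $\liminf_n\p(I^n(\eps)>t)\geq e^{-t}$ for every $\eps\in(0,1)$.
\end{example}

\end{document}
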